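\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Progression Averaging Operators]{Progression Averaging Operators: Prescribed Gap Lengths\\ and Continuity in the Scale in Lower Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

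\begin{abstract}
We prove that every set of positive upper Banach density in $\R^d$, $d\geq2$, contains three-term arithmetic progressions whose gaps take every sufficiently large length in the $\ell^p$ norm, provided that $1<p<\infty$ and $p\neq2$. Cook, Magyar, and Pramanik obtained this in high dimensions, and the range $d\geq2$ is optimal. The same holds for every real-analytic norm that is not Euclidean. We also prove the corresponding statement for $n$-term progressions, left open by Durcik and Kova\v{c}, when $d>2^{n-1}$ and $p\notin\{1,\dots,n-1,\infty\}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq3$ and a compactly supported probability measure $\mu$ on $\R^d$. For $t>0$ the $n$-term progression averaging operator and its associated form are
\[
P_t(f_1,\dots,f_{n-1})(x):=\int\prod_{j=1}^{n-1}f_j(x+jtu)\,d\mu(u),\qquad
\La_t(f_0,\dots,f_{n-1}):=\int_{\R^d}f_0\,P_t(f_1,\dots,f_{n-1})\,dx.
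\]
If $\mu$ lives on the unit sphere of a norm $\norm{\cdot}$ and every $f_j$ equals $1_A$, then $\La_t$ counts the progressions in $A$ whose gap has length exactly $t$. The upper Banach density of a measurable set $A$ is $\limsup_{L\to\infty}\sup_xL^{-d}|A\cap(x+[0,L]^d)|$. We say that the norm \emph{realizes $n$-term progressions} if, whenever this density is positive, there is a $t_0$ such that for every $t\geq t_0$ one can find $x,y\in\R^d$ with
\[
x,\ x+y,\ \dots,\ x+(n-1)y\in A\qquad\text{and}\qquad\norm{y}=t.
\]

Bourgain \cite{Bourgain} showed that the Euclidean norm does not realize three-term progressions in any dimension. Cook, Magyar, and Pramanik \cite{CMP} found that the $\ell^p$ norms with $1<p<\infty$, $p\neq2$, do realize them once $d$ is large in terms of $p$. Their work leaves two problems: to find the correct dimension, and to treat longer progressions. No norm works when $d=1$, so the following theorem settles the first problem.

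\begin{theorem}\label{t:three}
Let $d\geq2$.
\begin{enumerate}
\item The $\ell^p$ norm on $\R^d$ realizes three-term progressions if and only if $p\notin\{1,2,\infty\}$.
\item A norm on $\R^d$ that is real-analytic away from the origin realizes three-term progressions if and only if it is not induced by an inner product.
\end{enumerate}
\end{theorem}

\noindent For longer progressions Durcik and Kova\v{c} \cite{DK} proved that the gap lengths fill an interval. The statement about all large lengths has, to our knowledge, remained open for every $n\geq4$ in every dimension.

\begin{theorem}\label{t:long}
Let $n\geq3$ and $d>2^{n-1}$. The $\ell^p$ norm on $\R^d$ realizes $n$-term progressions if and only if $p\notin\{1,\dots,n-1,\infty\}$.
\end{theorem}

\noindent The ``only if'' parts of both theorems were known. We do not claim that the dimension in Theorem \ref{t:long} is optimal, and our proofs give no bound for $t_0$.

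Both results are deduced from continuity of $\La_t$ in $t$, uniformly in the functions. Most of the paper concerns the planar case of this property.

\begin{theorem}\label{t:cont}
Let $\Gamma\subset\R^2$ be a real-analytic arc with nonvanishing curvature, and suppose that no nonzero affine vector field is tangent to $\Gamma$ at every point. Let $n=3$, and let $\mu$ have a smooth compactly supported density on $\Gamma$. Then
\[
\lim_{t\to1}\norm{P_t-P_1}_{L^2\times L^6\to L^2}=0.
\]
\end{theorem}

The proof builds on the method that Iosevich, Palsson, and Sovine \cite{IPS} used for simplex averages in lower dimensions. They keep some factors of a multilinear average and drop the others, so that its $L^1$ norm is controlled by an $L^p$-improving bound for a linear average. They then sum the resulting local estimate over unit cubes. In our problem a compactness argument shows that the part of $\La_t$ at frequency $\la$ tends to zero on bounded functions, with no rate. That alone cannot be summed over $\la$. The method of \cite{IPS} turns it into an estimate on $L^2\times L^2\times L^6$, and there orthogonality does the summation.

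\section{Results of Cook, Magyar, and Pramanik and of Durcik and Kova\v{c}}

The two closest earlier results are the following.

\begin{theorem}[Cook, Magyar, and Pramanik \cite{CMP}]
For $1<p<\infty$, $p\neq2$, there is a $d_p$ such that the $\ell^p$ norm on $\R^d$ realizes three-term progressions for all $d\geq d_p$.
\end{theorem}

\begin{theorem}[Durcik and Kova\v{c} \cite{DK}]
Let $n\geq3$ and $p\in[1,\infty)\setminus\{1,\dots,n-1\}$, and let $d$ be sufficiently large in terms of $n$ and $p$. If $A\subset[0,1]^d$ has measure at least $\delta>0$, then the $\ell^p$ lengths of the gaps of the $n$-term progressions in $A$ contain an interval whose length depends only on $n,p,d,\delta$.
\end{theorem}

\noindent Both proofs write the surface measure as a superposition of the oscillations $e^{\ii\la\norm{u}_p^p}$, and need the corresponding forms to decay faster than $|\la|^{-1}$. In the plane this is impossible, as one sees by testing on linear phases and using stationary phase.

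The negative statements in Theorems \ref{t:three} and \ref{t:long} come from the examples in \cite{Bourgain,CMP,DK}, which we recall in a unified form. For an integer $1\leq q\leq n-1$ the set
\[
A=\{x:\dist(x_i^q,\Z)<\eps\text{ for }1\leq i\leq d\}
\]
has positive density. Taking $q$th differences along a progression in $A$ with gap $y$ shows that each $q!\,|y_i|^q$ is within $2^q\eps$ of an integer. For small $\eps$ it follows that $q!\norm{y}_q^q$ avoids $\Z+\frac12$. The case $q=1$ also excludes $p=\infty$ and $d=1$. The case $q=2$, in an orthonormal basis, excludes all inner product norms.

\section{Background}

That planar sets of positive density contain all large distances was proved in \cite{FKW,FM,Bourgain}. Furstenberg, Katznelson, and Weiss \cite{FKW} and Ziegler \cite{Ziegler} used multiple ergodic averages to find all large dilates of a configuration in a \emph{neighborhood} of such a set. Exact results have mostly relied on bounds for multilinear singular integrals, as in \cite{CMP,DKR,DK}; see \cite{Kovac} for an account of this scheme and \cite{KS} for recent work on density thresholds. We return to the ergodic approach and remove the neighborhood by continuity in the scale. For this we use Szemer\'edi's theorem \cite{Szemeredi} and the following special case of \cite[Theorem 1.1]{Austin}, which goes back to Host and Kra \cite{HK}.

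\begin{theorem}\label{t:erg}
Let $T$ be an invertible measure-preserving map of a standard probability space, and let $F_1,\dots,F_r$ be bounded. Along any sequence of intervals $J\subset\Z$ whose lengths tend to infinity, the averages $|J|^{-1}\sum_{k\in J}\prod_{j=1}^rF_j\circ T^{jk}$ converge in $L^2$, and the limit does not depend on the sequence.
\end{theorem}

Several other known ideas enter the proof of Theorem \ref{t:cont}. The reduction of a trilinear estimate to an equation for local frequencies follows the strategy of Christ \cite{Christ} and of Christ, Durcik, and Roos \cite{CDR}. We record the frequencies by semiclassical defect measures (compare \cite{Gerard}), and we replace functions by dual functions as Peluse and Prendiville do \cite{PP}. The Whitney decomposition in Section \ref{s:cont} is the one familiar from the bilinear Hilbert transform \cite{LT}, and Lemma \ref{l:jensen} is a linearity test in the manner of \cite{BLR}.

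We write $\widehat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}\,dx$ and call the support of $\widehat f$ the spectrum of $f$. The notation $X\lesssim Y$ means $X\leq CY$, where $C$ may depend on the fixed geometric data.

\section{Global Bounds from $L^p$-Improving Bounds into $L^1$}\label{s:loc}

This section adapts the argument of \cite[Sections 4 and 5]{IPS}, whose summation over cubes originates with Grafakos and Kalton \cite{GK}. Let $\mu$ be as in Theorem \ref{t:cont} and let $\frac12\leq t\leq2$. Convolution with $\mu$ maps $L^{3/2}(\R^2)$ to $L^3(\R^2)$ \cite{Littman}. If $\{i,j,k\}=\{0,1,2\}$, we may therefore drop $f_k$, keep the other two factors, and obtain
\[
|\La_t(f_0,f_1,f_2)|\leq\norm{f_k}_\infty\iint|f_i(x)|\,|f_j(x+(j-i)tu)|\,d\mu(u)\,dx\lesssim\norm{f_i}_{3/2}\norm{f_j}_{3/2}\norm{f_k}_\infty.
\]
From now on $(p_0,p_1,p_2)$ denotes any permutation of $(2,2,6)$. Since
\[
\textstyle\frac87\left(\frac12,\frac12,\frac16\right)=\frac57\left(\frac23,\frac23,0\right)+\frac17\left(\frac23,0,\frac23\right)+\frac17\left(0,\frac23,\frac23\right),
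\]
multilinear interpolation gives
\begin{equation}\label{e:improve}
|\La_t(f_0,f_1,f_2)|\lesssim\prod_j\norm{f_j}_{7p_j/8}.
\end{equation}

Now let $U$ be a trilinear form on bounded compactly supported functions with these properties:
\begin{enumerate}
\item[(U1)] $U$ is invariant under simultaneous translation of its arguments.
\item[(U2)] $U(f_0,f_1,f_2)=0$ if the support of $f_1$ or of $f_2$ is at distance more than $R$ from that of $f_0$.
\item[(U3)] $|U(f_0,f_1,f_2)|\lesssim\prod_j\norm{f_j}_{7p_j/8}$.
\end{enumerate}
Suppose also that $|U|\leq\eps\prod_j\norm{f_j}_\infty$ for functions supported in the ball $B=B(0,R+2)$. Interpolation with (U3) gives $|U|\lesssim\eps^{1/8}\prod_j\norm{f_j}_{p_j}$ for such functions. Split a general $f_0$ over the squares $l+[0,1)^2$, $l\in\Z^2$. By (U1), (U2), and H\"older's inequality for sequences, which applies because $\sum_j1/p_j\geq1$,
\[
|U(f_0,f_1,f_2)|\lesssim\eps^{1/8}\sum_{l\in\Z^2}\prod_j\norm{f_j1_{l+B}}_{p_j}\lesssim\eps^{1/8}\prod_j\norm{f_j}_{p_j}.
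\]
Thus we have proved the following.

\begin{proposition}\label{p:loc}
If $U$ satisfies \textup{(U1)--(U3)} and $|U|\leq\eps\prod_j\norm{f_j}_\infty$ for functions supported in $B(0,R+2)$, then $|U|\lesssim\eps^{1/8}\prod_j\norm{f_j}_{p_j}$ with no restriction on the supports.
\end{proposition}

\noindent In particular $\La_t$ itself is bounded on $L^{p_0}\times L^{p_1}\times L^{p_2}$.

\section{Applications to Three-Term and Longer Progressions}

\subsection{Large gaps from continuity in the scale}

For general $n$, $d$, and $\mu$ consider the following condition.
\begin{enumerate}
\item[(C)] There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\[
|\La_t(f_0,\dots,f_{n-1})-\La_1(f_0,\dots,f_{n-1})|\leq\omega(|t-1|)
\]
whenever $\frac12\leq t\leq2$, all $|f_j|\leq1$, and $f_0$ is supported in a unit cube.
\end{enumerate}
In checking (C) we may assume that all the $f_j$ are supported in a fixed ball.

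\begin{proposition}\label{p:transfer}
Assume \textup{(C)}, and let $A\subset\R^d$ have upper Banach density $\delta>0$. Then for every sufficiently large $t$ there are $x\in\R^d$ and $u\in\operatorname{supp}\mu$ with $x+jtu\in A$ for $0\leq j<n$.
\end{proposition}

\begin{proof}
We may assume that $A$ is Borel. Choose cubes $B_m$ with sides $L_m\to\infty$ and $|A\cap B_m|/|B_m|\to\delta$, and put
\[
N_m(t)=|B_m|^{-1}\La_t(1_{A\cap B_m},1_A,\dots,1_A).
\]
For $0<s\leq L_m$, rescaling by $s$ and summing (C) over unit cubes gives
\begin{equation}\label{e:equi}
|N_m(ts)-N_m(s)|\lesssim\omega(|t-1|),\qquad\tfrac12\leq t\leq2.
\end{equation}
After passing to a subsequence, $N_m$ converges locally uniformly on $(0,\infty)$ to a function $N$ that satisfies \eqref{e:equi} for all $s>0$. It suffices to show that $N(t)$ has a positive limit as $t\to\infty$.

Let $T$ be the shift $(T\eta)(j,k)=\eta(j,k+1)$ on $\{0,1\}^{\{0,\dots,n-1\}\times\Z}$. Let $\mathbb P_m$ be the law of
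\[
\eta(j,k)=1_A(x+(j\sigma+k)u),
\]
where $x,\sigma,u$ are independent, $x$ is uniform in $B_m$, $\sigma$ is uniform in $[0,1]$, and $u$ has law $\mu$. Applying $T$ amounts to replacing $x$ by $x+u$, so any weak limit point $\mathbb P$ of the $\mathbb P_m$ is $T$-invariant. For the continuous functions $F_j(\eta)=\eta(j,0)$ and integers $k\geq1$,
\[
\int\prod_{j=0}^{n-1}F_j\circ T^{jk}\,d\mathbb P=\int_k^{k+1}N(t)\,dt.
\]
By Theorem \ref{t:erg} there is an $\ell$ such that, for each fixed $\eps>0$, the mean of $N$ over $[t,(1+\eps)t]$ tends to $\ell$ as $t\to\infty$. This mean differs from $N(t)$ by $O(\omega(\eps))$. Hence $N(t)\to\ell$.

Positivity follows from the averaging argument of Varnavides \cite{Varnavides}. By Szemer\'edi's theorem there is an $M$ such that every subset of $\{0,\dots,M-1\}$ with at least $\delta M/2$ elements contains an $n$-term progression. Fix $t$, and take $x,u$ at random as above. The expected size of $\{0\leq k<M:x+ktu\in A\}$ tends to $\delta M$ as $m\to\infty$. So this set contains a progression with probability at least $\delta/2-o(1)$. Summing over the possible first terms and differences gives $M\sum_{r=1}^{M}N(rt)\geq\delta/2$. Therefore $\ell\geq\delta/(2M^2)$.
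\end{proof}

\subsection{Application to three-term progressions}

We deduce Theorem \ref{t:three} from Theorem \ref{t:cont}. Suppose that the unit sphere of the norm contains an arc $\Gamma$ that lies in a two-dimensional subspace $V$ and satisfies the hypotheses of Theorem \ref{t:cont}. That theorem gives (C) in $V$. Integration over the translates of $V$ gives (C) in $\R^d$, and Proposition \ref{p:transfer} applies. It remains to find the arc.

For the $\ell^p$ norm with $1<p<\infty$, $p\neq2$, take $\Gamma=\{u_1,u_2>0:u_1^p+u_2^p=1\}$ in a coordinate plane. It is analytic and has nonvanishing curvature. An affine field $(a_1,a_2)$ tangent to $\Gamma$ satisfies $a_1u_1^{p-1}+a_2u_2^{p-1}=0$ there. As $u_1\to0$ we have $u_2=1+O(u_1^p)$, so
\[
a_2(0,1)+(\partial_1a_2)\,u_1+a_1(0,1)\,u_1^{p-1}=O(u_1^p).
\]
The exponents $0$, $1$, $p-1$ are distinct and smaller than $p$. Hence $a_1(0,1)=a_2(0,1)=\partial_1a_2=0$. By symmetry $a_1(1,0)=a_2(1,0)=\partial_2a_1=0$. These conditions force $a_1=a_2=0$.

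If an analytic norm is not induced by an inner product, the parallelogram law fails in some plane $V$. The unit ball $K$ of $V$ is then not an ellipse. Its boundary is a closed analytic curve, and so contains an arc $\Gamma$ with nonvanishing curvature. A nonzero affine field tangent to $\Gamma$ would be tangent to all of $\partial K$ by analyticity. Its flow would preserve $K$, and hence the centroid and the ellipse of inertia of $K$. The flow would thus be the rotation group of an inner product, and $K$ would be an ellipse. This contradiction proves Theorem \ref{t:three}. \qed

\subsection{Application to $n$-term progressions}

Here we prove Theorem \ref{t:long}. The oscillatory estimate below is a variant of those in \cite{CMP,DK}. Let $p\in(1,\infty)\setminus\{2,\dots,n-1\}$. Choose a smooth $b\geq0$, supported in a compact interval $J\subset(0,\infty)$, with $b(d^{-1/p})>0$. On the positive orthant put $W(u)=\prod_ib(u_i)$ and $\Phi(u)=\sum_iu_i^p$. Let $\mu$ be the normalization of the measure $W\,dS/|\nabla\Phi|$ on $\{\Phi=1\}$. We verify (C).

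For a test function $Z$ on $\R^d$ let
\[
[Z]_k=\sup\Big|\iint\prod_{j=0}^{k-1}f_j(x+ju)\,Z(u)\,du\,dx\Big|,
\]
the supremum being over $|f_j|\leq1$ supported in a fixed large ball. Write $\Delta_hZ(u)=Z(u+h)\overline{Z(u)}$. Substituting $y=x+(k-1)u$ and applying the Cauchy--Schwarz inequality in $y$ removes $f_{k-1}$ and gives $[Z]_k^2\lesssim\int[\Delta_hZ]_{k-1}\,dh$. Plancherel's theorem gives $[Z]_2\lesssim\norm{\widehat Z}_\infty$. We iterate this for $Z=We^{-\ii\la\Phi}$, using H\"older's inequality on the bounded range of the increments. Since $Z$ is the tensor power of $z(y)=b(y)e^{-\ii\la y^p}$, we obtain
\[
[Z]_n^{2^{n-2}}\lesssim\Big(\int_{|h_i|\leq|J|}\big\|(\Delta_{h_1}\cdots\Delta_{h_{n-2}}z)^\wedge\big\|_\infty\,dh_1\cdots dh_{n-2}\Big)^d.
\]
The second derivative of the phase of $\Delta_{h_1}\cdots\Delta_{h_{n-2}}z$ is $-\la h_1\cdots h_{n-2}$ times an average, over points of $J$, of $p(p-1)\cdots(p-n+1)y^{p-n}$. This last function has constant sign and does not vanish. By van der Corput's lemma the integrand is $O(|\la h_1\cdots h_{n-2}|^{-1/2})$. Hence
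\[
[We^{-\ii\la\Phi}]_n\lesssim(1+|\la|)^{-d/2^{n-1}}.
\]

Given $f_j$ as in (C), let $a(u)=\int\prod_jf_j(x+ju)\,dx$, which is continuous, and let
\[
G(s)=\int_{\Phi=s}aW\,\frac{dS}{|\nabla\Phi|}.
\]
Then $\widehat G(\la)=\int aWe^{-\ii\la\Phi}\,du$. As $d>2^{n-1}$, Fourier inversion shows that $G$ is H\"older continuous, uniformly in the $f_j$. Finally,
\[
G(t^p)=t^{d-p}\int_{\Phi=1}a(tu)W(tu)\,\frac{dS}{|\nabla\Phi|}=c\,\La_t(f_0,\dots,f_{n-1})+O(|t-1|)
\]
with a fixed $c>0$. This proves (C), and Proposition \ref{p:transfer} gives Theorem \ref{t:long}. \qed

\section{Continuity in the Scale for Three-Term Progressions for $d=2$}\label{s:cont}

The rest of the paper proves Theorem \ref{t:cont}. By analyticity its hypotheses pass to subarcs. After a partition of unity and a rotation we may therefore assume that $\Gamma$ is parametrized by the slope of its tangent, on an open interval $I$:
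\[
\gamma'(\theta)=\rho(\theta)\tau(\theta),\qquad\tau(\theta)=(1,\theta),\qquad\nu(\theta)=(-\theta,1).
\]
Here $\rho$ is analytic and never zero, $\nu$ is normal to $\Gamma$, and $\mu$ has a density in $C_c^\infty(I)$. For $z=(x,\theta)\in\R^2\times I$ we write $x_j=x+j\gamma(\theta)$. Each pair $(x_j,\theta)$ is a measure-preserving system of coordinates. For $\chi\in C_c^\infty(\R^2\times I)$ put
\[
\La^\chi(f_0,f_1,f_2)=\int\chi(z)f_0(x_0)f_1(x_1)f_2(x_2)\,dz.
\]

Let $(c_0,c_1,c_2)=(1,-2,1)$. The form $\La_t$ does not change if each $f_j$ is multiplied by $e^{\ii c_jw\cdot x}$ with a common $w\in\R^2$. So decay can be expected only away from such triples of frequencies. The next result, proved in Section \ref{s:decay}, provides it.

\begin{proposition}\label{p:decay}
Let $K_0,K_1,K_2\subset\R^2$ be pairwise disjoint compact sets. The supremum of $|\La^\chi(f_0,f_1,f_2)|$, over all $|f_j|\leq1$ with spectrum in $c_j\la K_j$, tends to zero as $\la\to\infty$.
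\end{proposition}

For a Schwartz function $\Psi$ write $\Psi_\la=\la^2\Psi(\la\,\cdot)$.

\begin{corollary}\label{c:decay}
For such $K_j$ there is a function $\eps(\la)\to0$ such that
\[
|\La_t(F_0,F_1,F_2)|\leq\eps(\la)\prod_j\norm{F_j}_{p_j}
\]
whenever $\frac12\leq t\leq2$ and $F_j$ has spectrum in $c_j\la K_j$.
\end{corollary}

\begin{proof}
By rescaling we may take $t=1$. Choose pairwise disjoint compact neighborhoods $K_j'$ of the $K_j$, and Schwartz functions $\Psi^j$ whose Fourier transforms are supported in $c_jK_j'$ and equal $1$ near $c_jK_j$. Let $\psi^j$ be the restriction of $\Psi^j_\la$ to the unit ball, so that $\norm{\Psi^j_\la-\psi^j}_1\lesssim\la^{-1}$. The form
\[
U(f_0,f_1,f_2)=\La_1(\psi^0*f_0,\psi^1*f_1,\psi^2*f_2)
\]
satisfies (U1)--(U3) uniformly in $\la$, by \eqref{e:improve}. For $|f_j|\leq1$ supported in a fixed ball it equals $\La^\chi(\Psi^0_\la*f_0,\Psi^1_\la*f_1,\Psi^2_\la*f_2)+O(\la^{-1})$ with a fixed $\chi$. This is uniformly $o(1)$ by Proposition \ref{p:decay}, applied to the $K_j'$. By Proposition \ref{p:loc} the norm of $U$ on $L^{p_0}\times L^{p_1}\times L^{p_2}$ tends to zero. Replacing $\psi^j$ by $\Psi^j_\la$ changes that norm by $O(\la^{-1})$, and $\Psi^j_\la*F_j=F_j$.
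\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
By Proposition \ref{p:loc}, applied to $U=\La_t-\La_1$, it is enough to prove (C). Since $\La_t$ is bounded on $L^3\times L^3\times L^3$, we may assume that the $f_j$ are smooth, bounded by $1$, and supported in a fixed ball. With $w_2=2w_1-w_0$ and an absolute constant $c$,
\begin{equation}\label{e:fourier}
\La_t(f_0,f_1,f_2)=c\iint\prod_j\widehat{f_j}(c_jw_j)\;\widehat\mu\big(2t(w_0-w_1)\big)\,dw_0\,dw_1.
\end{equation}

\step{(A) Whitney decomposition:} In this proof distances are measured in the maximum norm. Call two dyadic squares of side $\la$ \emph{close} if their distance is at most $4\la$. The parents of close squares are close. Fix a large dyadic $\la_0$. Then $\R^2\times\R^2$ is the disjoint union of two kinds of products $Q_0\times Q_1$: those formed by close squares of side $\la_0$, and those formed by squares of side $\la\geq\la_0$ that are not close but have close parents.

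On products of the first kind $|w_0-w_1|\leq6\la_0$. Their total contribution to \eqref{e:fourier} is therefore Lipschitz in $t$, with constant
\[
\lesssim\la_0^3\norm{f_0}_2\norm{f_1}_2\norm{f_2}_1\lesssim\la_0^3.
\]

For a product of the second kind, let $Q_2$ run over the $O(1)$ dyadic squares of side $\la$ that meet $\{2w_1-w_0:w_0\in Q_0,\ w_1\in Q_1\}$. We call $(Q_0,Q_1,Q_2)$ a \emph{triple}. The squares of a triple are at mutual distance at least $3\la$, and their union has diameter at most $26\la$. Define $f_{j,Q}$ by $\widehat{f_{j,Q}}=\widehat{f_j}1_{c_jQ}$. The remaining part of \eqref{e:fourier} is the sum over all triples of $\La_t(f_{0,Q_0},f_{1,Q_1},f_{2,Q_2})$.

\step{(B) Estimating one triple:} Let $\fm$ be the measure on $\R^2$ with density $\sum_j|\widehat{f_j}(c_jw)|^2$. Its total mass is $O(1)$. Fourier projections to squares are uniformly bounded on $L^{10}$, so
\[
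\norm{f_{k,Q}}_6\leq\norm{f_{k,Q}}_2^{1/6}\norm{f_{k,Q}}_{10}^{5/6}\lesssim\fm(Q)^{1/12}.
\]
Up to a common translation and dilation by $\la$ there are only finitely many triples. Modulation invariance and Corollary \ref{c:decay} thus give a nonincreasing $\eps(\la)\to0$ such that, for any choice of $k$,
\begin{equation}\label{e:triple}
|\La_t(f_{0,Q_0},f_{1,Q_1},f_{2,Q_2})|\lesssim\eps(\la)\,\fm(Q_k)^{1/12}\sum_{i\neq k}\fm(Q_i).
\end{equation}

\step{(C) Summing over triples:} In each triple choose $k$ to maximize $\fm(3Q_k)$, where $3Q$ is the concentric dilate of $Q$. Put $M_w(r)=\fm\{w':|w'-w|<r\}$. Let $i\neq k$ and $w\in Q_i$. The squares $3Q_i$ and $3Q_k$ are disjoint and lie within $32\la$ of $w$, and $3Q_i$ contains the $\la$-neighborhood of $w$. Hence
\[
\fm(Q_k)\leq M_w(32\la)\qquad\text{and}\qquad M_w(32\la)\geq2M_w(\la).
\]
Each $w$ lies in a square of $O(1)$ triples of a given side. So the sum of \eqref{e:triple} over all triples is at most a constant times
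\[
\eps(\la_0)\int\sum_{\substack{\la\text{ dyadic}\\M_w(32\la)\geq2M_w(\la)}}M_w(32\la)^{1/12}\,d\fm(w).
\]
Split the inner sum according to the class of $\log_2\la$ modulo $5$. Within a class, $M_w(32\la)$ at least doubles from each term to the next, and it is bounded by the total mass of $\fm$. The inner sum is therefore $O(1)$. We conclude that
\[
|\La_t(f_0,f_1,f_2)-\La_1(f_0,f_1,f_2)|\lesssim\la_0^3|t-1|+\eps(\la_0)
\]
for every large dyadic $\la_0$, and this implies (C).
\end{proof}

\section{Decay at a Single Frequency Scale}\label{s:decay}

We now prove Proposition \ref{p:decay}. The idea is that a counterexample must consist of functions that look locally like plane waves, with frequencies satisfying the equation in the next proposition. That proposition is proved in Section \ref{s:rigid}.

\begin{proposition}\label{p:rigid}
Let $w_0,w_1,w_2\colon\R^2\to\R^2$ be measurable. Let $E\subset\R^2\times I$ and $s\colon E\to\R$ be measurable, and suppose that
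\begin{equation}\label{e:system}
w_j(x_j)-w_i(x_i)=(j-i)\,s(z)\,\nu(\theta)\qquad\text{for }z\in E\text{ and all }i,j.
\end{equation}
Then $s=0$ almost everywhere on $E$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Suppose that $|\La^\chi(f_0^\la,f_1^\la,f_2^\la)|\geq\eta>0$ along a sequence $\la\to\infty$, where $|f_j^\la|\leq1$ and $f_j^\la$ has spectrum in $c_j\la K_j$. We pass to subsequences freely. Fix pairwise disjoint compact neighborhoods $K_j'$ of the $K_j$.

Call a sequence $f^\la$ \emph{admissible} if $|f^\la|\lesssim1$ and $|\nabla f^\la|\lesssim\la$. The $f_j^\la$ are admissible by Bernstein's inequality. Call a uniformly bounded sequence \emph{pure with frequency $\phi$}, where $\phi\colon\R^2\to\R^2$ is bounded and measurable, if
\[
f^\la(x+h/\la)-e^{\ii\phi(x)\cdot h}f^\la(x)\to0\quad\text{in }L^1_{\rm loc}(dx),
\]
uniformly for $h$ in bounded sets.

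\step{(A) Defect measures:} For an admissible sequence the functions
\[
C^\la(x,h)=f^\la(x+h/\la)\overline{f^\la(x)}
\]
are uniformly bounded and uniformly Lipschitz in $h$. Along a subsequence, $C^\la(\cdot,h)$ converges weak-$*$ in $L^\infty$ for all rational $h$, and hence for all $h$, to a function $C(\cdot,h)$ that is Lipschitz in $h$. The weak-$*$ limit of $|\sum_a\alpha_af^\la(x+h_a/\la)|^2$ is $\sum_{a,b}\alpha_a\overline{\alpha_b}\,C(x,h_a-h_b)$. Thus $C(x,\cdot)$ is positive definite for almost every $x$. By Bochner's theorem
\[
C(x,h)=\int e^{\ii h\cdot\xi}\,d\kappa_x(\xi),
\]
where the $\kappa_x$ are positive measures of bounded mass, depending measurably on $x$.

\step{(B) Dropping one factor and finding atoms:} We claim that if three admissible sequences satisfy $|\La^\chi|\geq\eta$, then for each $j$ the measures $\kappa_x$ of the $j$th sequence have atoms for $x$ in a set of positive measure.

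We first record a consequence of curvature. If $F^\la\to F$ and $G^\la\to G$ weak-$*$ in $L^\infty$, $i\neq j$, and $b\in C_c^\infty(\R^2\times I)$, then
\begin{equation}\label{e:pair}
\int b(z)F^\la(x_i)G^\la(x_j)\,dz\to\int b(z)F(x_i)G(x_j)\,dz.
\end{equation}
By uniform approximation it suffices to treat $b=b_1(x_i)b_2(\theta)$ with smooth compactly supported factors. The integral over $\theta$ is then a convolution of $G^\la$ with a smooth measure on a curved arc. This gains half a derivative in $L^2$, so the convolutions converge strongly in $L^2_{\rm loc}$. This proves \eqref{e:pair}.

Let $\{i,j,k\}=\{0,1,2\}$. Use the coordinates $(y,\theta)$ with $y=x_k$, and put $H^\la=\chi\,f_i^\la(x_i)f_j^\la(x_j)$. For fixed $T$ and large $\la$,
\[
\La^\chi=\iint f_k^\la(y)\,\frac1T\int_0^TH^\la(y,\theta+\sigma/\la)\,d\sigma\,dy\,d\theta.
\]
The Cauchy--Schwarz inequality removes $f_k^\la$. With $e_T(\sigma)=T^{-1}(1-|\sigma|/T)_+$ it gives
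\[
\eta^2\lesssim\int e_T(\sigma)\iint H^\la(y,\theta+\sigma/\la)\overline{H^\la(y,\theta)}\,dy\,d\theta\,d\sigma,
\]
where the constant does not depend on $T$. By Taylor's formula and admissibility the inner integral is
\[
\int|\chi|^2\,C_i^\la\big(x_i,(i-k)\sigma\gamma'(\theta)\big)\,C_j^\la\big(x_j,(j-k)\sigma\gamma'(\theta)\big)\,dz+o(1).
\]
This converges to the same integral with $C_i,C_j$ in place of $C_i^\la,C_j^\la$. Indeed, the uniform Lipschitz bound in $h$ lets us freeze $\gamma'(\theta)$ on the pieces of a fine partition of unity in $\theta$, and then \eqref{e:pair} applies. Another use of Cauchy--Schwarz gives, for a fixed ball $B_0$ and a compact interval $I_0\subset I$,
\[
\eta^4\lesssim\int_{B_0}\int_{I_0}\int e_T(\sigma)\,\big|C_j\big(x,(j-k)\sigma\gamma'(\theta)\big)\big|^2\,d\sigma\,d\theta\,dx.
\]
Now argue as in Wiener's lemma. As $T\to\infty$, $\widehat{e_T}$ converges boundedly to $1_{\{0\}}$. For $\xi\neq\xi'$ we have $\gamma'(\theta)\cdot(\xi-\xi')=0$ for at most one $\theta$. So the right side tends to $|I_0|\int_{B_0}\sum_\xi\kappa_x(\{\xi\})^2\,dx$, and the claim follows.

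\step{(C) Replacing the functions by pure sequences:} Fix $j$, and assume of the other two sequences only that they are admissible. We replace $f_j^\la$ by an admissible pure sequence whose frequency takes values in $c_jK_j'$, while keeping $|\La^\chi|$ bounded below.

As a function of its $j$th argument $f$, the form equals $\int f\overline{D^\la}$, where the $D^\la$ are uniformly bounded and supported in a fixed ball. Choose a Schwartz function $\Psi$ such that $0\leq\widehat\Psi\leq1$, $\widehat\Psi=1$ near $c_jK_j$, and $\widehat\Psi$ is supported in $c_jK_j'$. The sequence $F^\la=\Psi_\la*D^\la$ is admissible, and it tends to zero in $L^1$ outside a fixed ball. Since $|\int f_j^\la\overline{F^\la}|=|\int f_j^\la\overline{D^\la}|\geq\eta$, we get $\norm{F^\la}_2\gtrsim\eta$. By Plancherel's theorem,
\[
\int F^\la\overline{D^\la}\geq\norm{F^\la}_2^2\gtrsim\eta^2.
\]
So step (B) applies with $F^\la$ in the $j$th place. Let $\kappa_x$ be the measures of $F^\la$. Selecting the heaviest atom, with ties broken lexicographically, we obtain a bounded set $S$ and a bounded measurable $\phi$ with
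\[
\beta:=\int_S\kappa_x(\{\phi(x)\})\,dx>0.
\]

Let $v\geq0$ be a test function on $\R^2$ with integral $1$. Put $v^T=T^{-2}v(\cdot/T)$ and
\[
g^{\la,T}(x)=1_S(x)\int F^\la(x+h/\la)\,e^{-\ii\phi(x)\cdot h}\,v^T(h)\,dh.
\]
These functions are uniformly bounded, and
\[
\lim_\la\int g^{\la,T}\overline{F^\la}=\int_S\int\widehat v\big(T(\phi(x)-\xi)\big)\,d\kappa_x(\xi)\,dx,
\]
which tends to $\beta$ as $T\to\infty$. Translation is continuous in $L^1_{\rm loc}$, and we apply this to the fixed functions $1_S$ and $\phi$. For every $R$ it gives
\[
\limsup_\la\sup_{|h|\leq R}\big\|g^{\la,T}(\cdot+h/\la)-e^{\ii\phi\cdot h}g^{\la,T}\big\|_1\lesssim\sup_{|h|\leq R}\norm{v^T(\cdot-h)-v^T}_1\lesssim R/T.
\]
Letting $T$ tend to infinity slowly enough with $\la$, we obtain a pure sequence $g^\la$ with frequency $\phi$ and $\int g^\la\overline{F^\la}\to\beta$.

The replacement for $f_j^\la$ is $\tilde f^\la=\Psi_\la*g^\la$. It is admissible, and $\int\tilde f^\la\overline{D^\la}=\int g^\la\overline{F^\la}\to\beta$. Purity of $g^\la$ gives $\tilde f^\la-(\widehat\Psi\circ\phi)g^\la\to0$ in $L^1_{\rm loc}$. Hence $\tilde f^\la$ is pure with frequency $\phi$, and it tends to zero in $L^1_{\rm loc}$ on the set where $\phi\notin c_jK_j'$. On that set we may redefine $\phi$ to be a point of $c_jK_j'$.

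\step{(D) The equation for the frequencies:} Apply step (C) for $j=0,1,2$ in turn. We may then assume that each $f_j^\la$ is admissible and pure with frequency $c_jw_j$, where $w_j$ takes values in $K_j'$. The products $\Pi^\la(z)=\prod_jf_j^\la(x_j)$ converge weak-$*$ to some $\Pi$ with $\int\chi\Pi\neq0$. So $E=\{\Pi\neq0\}$ has positive measure. For $(h,\sigma)\in\R^2\times\R$, admissibility and purity give
\[
\Pi^\la(x+h/\la,\theta+\sigma/\la)-\exp\Big(\ii\sum_jc_jw_j(x_j)\cdot\big(h+j\sigma\gamma'(\theta)\big)\Big)\Pi^\la(x,\theta)\to0
\]
in $L^1_{\rm loc}$. The first term converges weak-$*$ to $\Pi$. Thus, for almost every $z\in E$, the exponential equals $1$ for all rational $(h,\sigma)$, and the linear form in its exponent vanishes. That is,
\[
w_0(x_0)-2w_1(x_1)+w_2(x_2)=0,\qquad\big(w_2(x_2)-w_1(x_1)\big)\cdot\gamma'(\theta)=0.
\]
These equations say that \eqref{e:system} holds with a measurable $s$. Proposition \ref{p:rigid} gives $w_0(x_0)=w_1(x_1)$ almost everywhere on $E$. This is impossible, because $K_0'$ and $K_1'$ are disjoint.
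\end{proof}

\section{Rigidity of the Local Frequencies}\label{s:rigid}

It remains to prove Proposition \ref{p:rigid}. For smooth $w_j$ one could differentiate \eqref{e:system} and produce an affine field normal to $\Gamma$. The difficulty is that the $w_j$ are only measurable and the equation holds only on $E$. We obtain the necessary derivatives from the following lemma.

\begin{lemma}\label{l:jensen}
Let $B\subset\R$ and $F\colon B\to\R$ be measurable. Suppose that $F(a)+F(c)=2F(\frac{a+c}2)$ for almost every $(a,c)\in B^2$ with $\frac{a+c}2\in B$. Then each density point of $B$ has a neighborhood in which $F$ agrees almost everywhere on $B$ with an affine function.
\end{lemma}

\begin{proof}
Let the density point be $0$, and choose $l$ with $|(-4l,4l)\setminus B|<l/10$. For $|\beta|<l$ put $B_\beta=\{|a|<l:a,a+\beta\in B\}$. Apply the hypothesis to the pairs $(a+\beta,c)$ and $(a,c+\beta)$. For almost every $\beta$, and almost all $a,c\in B_\beta$ with $\frac{a+c+\beta}2\in B$, it gives
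\[
F(a+\beta)-F(a)=F(c+\beta)-F(c).
\]
Given $a,a'\in B_\beta$, the $c\in(-l,l)$ that fail these membership conditions for $a$ or for $a'$ form a set of measure less than $6l/10$. So $F(a+\beta)-F(a)$ equals a constant $L(\beta)$ almost everywhere on $B_\beta$, and $L$ is measurable.

If $|\beta|,|\beta'|<l/2$, the points $|a|<l/2$ with $a,a+\beta,a+\beta+\beta'\in B$ form a set of positive measure. Hence $L(\beta+\beta')=L(\beta)+L(\beta')$ for almost all such pairs. Since translation is continuous in measure, $L$ is essentially bounded near $0$. Integrating the last identity in $\beta'$ shows that near $0$ the function $L$ agrees almost everywhere with a continuous function, which must be linear. The lemma follows.
\end{proof}

We will repeatedly use a standard fact, proved by approximating with continuous functions.
\begin{enumerate}
\item[(M)] Suppose that $F_r\to F$ locally in measure on a measurable set $\Omega$ as $r\to0$, and that smooth maps $\Phi_r$ tend to the identity in $C^1_{\rm loc}$ on an open set containing $\Omega$. Then the set of points of $\Omega$ that $\Phi_r$ maps outside $\Omega$ tends to zero locally in measure, and $F_r\circ\Phi_r\to F$ locally in measure on $\Omega$.
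\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
Write $E_i$ and $s_i$ for $E$ and $s$ in the coordinates $(x_i,\theta)$, and let $E_{i,x}=\{\theta:(x,\theta)\in E_i\}$. For $h=(h_1,h_2)$ with $h_1\neq0$ put $\vartheta(h)=h_2/h_1$. Define
\[
\Omega_i=\{(x,h):h_1\neq0,\ \vartheta(h)\in E_{i,x}\}.
\]
Its slices $\Omega_{i,x}$ are invariant under multiplication by nonzero scalars.

\step{(A) Comparing two points through a common neighbor:} Fix $i\neq j$ and let $m=j-i$. For $\vartheta=\vartheta(h)\in I$ and small $r$ we solve
\[
m\big(\gamma(\theta_+)-\gamma(\theta_-)\big)=rh.
\]
With $\theta_\pm=a\pm rb/2$, this reads $mb\int_{-1/2}^{1/2}\gamma'(a+rb\sigma)\,d\sigma=h$. At $r=0$ it becomes $mb\rho(a)(1,a)=h$, which is nondegenerate in $(a,b)$. By the implicit function theorem there are solutions $\theta_\pm$, smooth in $(r,h)$, with
\begin{equation}\label{e:chord}
\theta_\pm=\vartheta+O(r),\qquad\theta_+-\theta_-=\frac{rh_1}{m\rho(\vartheta)}+O(r^2).
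\end{equation}
Let $y=x+m\gamma(\theta_+)=x+rh+m\gamma(\theta_-)$. If both $(y,\theta_\pm)$ lie in $E_j$, then \eqref{e:system} gives
\begin{equation}\label{e:diff}
w_i(x+rh)-w_i(x)=m\big[s_j(y,\theta_+)\nu(\theta_+)-s_j(y,\theta_-)\nu(\theta_-)\big].
\end{equation}
In the coordinates $(y_0,\vartheta,h_1)$, where $y_0=x+m\gamma(\vartheta)$, the set $\Omega_i$ is $E_j\times(\R\setminus\{0\})$. The maps $(y_0,\vartheta,h_1)\mapsto(y,\theta_\pm,h_1)$ tend to the identity in $C^1_{\rm loc}$. By (M), the identity \eqref{e:diff} holds on $\Omega_i$ outside sets that tend to zero locally in measure, and $s_j(y,\theta_\pm)\to s_i(x,\vartheta)$ locally in measure.

Since $\nu(\theta)\cdot\gamma'(\sigma)=\rho(\sigma)(\sigma-\theta)$, we have
\[
\nu(\theta_\pm)\cdot rh=\mp\tfrac m2\rho(\vartheta)(\theta_+-\theta_-)^2+O(r^3).
\]
Take the inner product of \eqref{e:diff} with $h/r$ and use \eqref{e:chord}. Locally in measure on $\Omega_i$ we obtain
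\begin{equation}\label{e:strain}
\frac{w_i(x+rh)-w_i(x)}{r}\cdot h\ \longrightarrow\ q_x(h):=-h_1^2\,\frac{s_i(x,\vartheta(h))}{\rho(\vartheta(h))}.
\end{equation}

\step{(B) The parallelogram law:} For any map $W\colon\R^2\to\R^2$ put $D(a,b)=(W(b)-W(a))\cdot(b-a)$. Expanding shows that
\[
D(0,h+k)+D(h,k)=D(0,h)+D(k,h+k)+D(0,k)+D(h,h+k).
\]
Apply this to $W(a)=w_i(x+ra)/r$ and let $r\to0$. We use \eqref{e:strain}, together with (M) for the shifts of $x$ by $rh$ and $rk$. It follows that
\begin{equation}\label{e:par}
q_x(k+h)+q_x(k-h)=2q_x(h)+2q_x(k)
\end{equation}
for almost all $(x,h,k)$ with $h,k,k\pm h\in\Omega_{i,x}$.

Fix a typical $x$ with $|E_{i,x}|>0$. By Fubini's theorem there is a $\theta_0\in E_{i,x}$ such that \eqref{e:par} holds for almost every multiple $h$ of $h^0=(1,\theta_0)$ and almost every $k$, subject to the same membership conditions. Let $k^0=(0,1)$, and define
\[
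B=\{b\neq0:k^0+bh^0\in\Omega_{i,x}\},\qquad F(b)=q_x(k^0+bh^0)-b^2q_x(h^0).
\]
Take $k=\alpha(k^0+bh^0)$ and $h=\alpha\beta h^0$. As $q_x$ is homogeneous of degree two, \eqref{e:par} becomes $F(b+\beta)+F(b-\beta)=2F(b)$ for almost all $(b,\beta)$ with $b,b\pm\beta\in B$. So Lemma \ref{l:jensen} applies to $F$. The slope of $k^0+bh^0$ is $\theta_0+1/b$. We conclude the following, for each $i$ and almost every $x$:
\begin{quote}
Almost every $\theta\in E_{i,x}$ has a neighborhood in which $s_i(x,\cdot)$ agrees almost everywhere on $E_{i,x}$ with a smooth function.
\end{quote}
Let $\dot s_i(x,\theta)$ be the derivative of that smooth function. It is unambiguous at density points of $E_{i,x}$. It has a jointly measurable version, because it is a limit in measure of difference quotients in $\theta$. Define
\[
V_i(z)=\dot s_i(x_i,\theta)\,\nu(\theta)+s(z)\,\nu'(\theta),\qquad z\in E.
\]

\step{(C) Differentiating the equation:} We return to \eqref{e:diff}, and first regard $(y,\vartheta,h_1)$ as independent variables. For almost every $y$, finitely many of the neighborhoods from step (B) cover all but an arbitrarily small part of $E_{j,y}$. Applying (M) in the variable $\vartheta$, we find that
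\[
\frac{s_j(y,\theta_+)\nu(\theta_+)-s_j(y,\theta_-)\nu(\theta_-)}{\theta_+-\theta_-}\ \longrightarrow\ \dot s_j(y,\vartheta)\nu(\vartheta)+s_j(y,\vartheta)\nu'(\vartheta)
\]
locally in measure on $E_{j,y}$, for each $h_1\neq0$. By dominated convergence the same holds jointly in $(y,\vartheta,h_1)$. By (M) we may then substitute $y=x+m\gamma(\theta_+)$. With \eqref{e:chord} this gives, locally in measure on $\Omega_i$,
\begin{equation}\label{e:deriv}
\frac{w_i(x+rh)-w_i(x)}{r}\ \longrightarrow\ L_i(x,h):=\frac{h_1}{\rho(\vartheta(h))}\,V_j(z),
\end{equation}
where $z$ is the point with $x_i=x$ and $\theta=\vartheta(h)$.

The left side of \eqref{e:deriv} does not involve $j$. Taking $i=0$ gives $V_1=V_2$, and taking $i=1$ gives $V_0=V_2$, almost everywhere on $E$. This is the step that uses all three points of the progression. In particular
\begin{equation}\label{e:L0}
L_0(x,\gamma'(\theta))=V_0(x,\theta)\qquad\text{for almost every }(x,\theta)\in E.
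\end{equation}

\step{(D) Linearity of the derivative:} Split the increment of $w_0$ from $x$ to $x+rh+rk$ at the point $x+rh$. By \eqref{e:deriv} and (M),
\[
L_0(x,h+k)=L_0(x,h)+L_0(x,k)
\]
for almost all $(x,h,k)$ with $h,k,h+k\in\Omega_{0,x}$. Also $L_0(x,\alpha h)=\alpha L_0(x,h)$ for $\alpha\neq0$. For a typical $x$ with $|E_{0,x}|>0$, choose a typical pair $\theta_1\neq\theta_2$ in $E_{0,x}$, and let $h$ and $k$ run over the multiples of $\tau(\theta_1)$ and $\tau(\theta_2)$. Their sums cover the plane up to a null set. Hence $L_0(x,\cdot)$ agrees almost everywhere on $\Omega_{0,x}$ with a linear map $\mathsf A$, which depends on $x$. By homogeneity and \eqref{e:L0},
\begin{equation}\label{e:ode}
\dot s_0(x,\theta)\nu(\theta)+s_0(x,\theta)\nu'(\theta)=\mathsf A\gamma'(\theta)\qquad\text{for almost every }\theta\in E_{0,x}.
\end{equation}

\step{(E) Producing an affine vector field:} We have $\nu\cdot\tau=0$ and $\nu'\cdot\tau=-1$. So \eqref{e:ode} shows that $s_0(x,\cdot)$ agrees almost everywhere on $E_{0,x}$ with the analytic function
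\[
\sigma(\theta)=-\tau(\theta)\cdot\mathsf A\gamma'(\theta).
\]
Then $\dot s_0(x,\cdot)=\sigma'$ almost everywhere on $E_{0,x}$ as well. Thus $(\sigma\nu)'=\mathsf A\gamma'$ on a set of positive measure, and by analyticity on all of $I$. Integration gives $\sigma\nu=\mathsf A\gamma+\mathsf b$ for some $\mathsf b\in\R^2$. The affine field $u\mapsto\mathsf Au+\mathsf b$ is therefore normal to $\Gamma$ at every point, and its rotation by a right angle is tangent to $\Gamma$. The hypothesis of Theorem \ref{t:cont} forces $\mathsf A=0$. Hence $\sigma=0$, and $s_0(x,\cdot)=0$ almost everywhere on $E_{0,x}$. Since this holds for almost every $x$, the proof is complete.
\end{proof}

\end{document}
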